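\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbH{\mathbb{H}}
\def\VV{\mathcal{V}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\III{\mathfrak{I}}
\def\WWW{\mathfrak{W}}
\def\QFT{\mathbf{QFT}}
\def\eps{\varepsilon}
\def\sk{\vspace{2mm}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\res}{res}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Interacting quantum field theory on\\ spacetimes with timelike boundary}
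\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct perturbatively interacting scalar quantum field theories on every globally hyperbolic spacetime $M$ with timelike boundary, for Dirichlet and Robin boundary conditions and for arbitrary polynomial interactions in the bulk and on the boundary. Nothing is assumed about the shape of the boundary or the time dependence of the metric. Our main result is that the locally covariant time-ordered products of the interior extend to $M$, and that the freedom in this extension consists of the boundary counterterms allowed by power counting. The resulting theories are F-local, and they are quotients of the universal extension of Benini, Dappiaggi and Schenkel. For Dirichlet conditions and even renormalizable interactions, such as $\phi^4$ in four dimensions, the boundary introduces no new parameter: the interacting fields are limits of those in which the interaction is switched off near the boundary.
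\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Perturbative algebraic quantum field theory provides interacting models on all globally hyperbolic spacetimes with empty boundary. It rests on the causal renormalization of Epstein and Glaser \cite{EG}, which Brunetti and Fredenhagen \cite{BF} carried over to curved spacetimes and Hollands and Wald \cite{HW1,HW2,HW3} made locally covariant. See \cite{Rejzner} for an overview. Its main analytic tools are the Hadamard parametrix and H\"ormander's criterion for multiplying distributions.
\sk

Fields confined by walls or moving mirrors live instead on a spacetime $M$ with timelike boundary. Benini, Dappiaggi and Schenkel \cite{BDS} showed that a theory on $M$ that is generated by interior observables amounts to a theory $\AAA$ on the interior together with an ideal of its universal extension $\ext\AAA$. The ideal plays the role of a boundary condition. They constructed such ideals for the free Klein-Gordon field. This leaves open the question whether a boundary condition can be imposed on an \textit{interacting} theory.
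\sk

The free field is by now well understood. Green's operators are treated in \cite{DDF,GM}, and Wick polynomials between flat plates in \cite{DNP}. Following work on asymptotically anti-de Sitter spacetimes \cite{GW}, Contini and Strohmaier \cite{CS} recently constructed Hadamard states for Dirichlet conditions on general $M$, and Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ} studied the Hadamard parametrix for Robin conditions. Renormalization at a boundary, on the other hand, has been developed in Euclidean signature. Its expected structure was found by Symanzik \cite{Symanzik} and by Diehl and Dietrich \cite{DD}. Rigorous results exist for the half space \cite{BK} and for special boundary geometries \cite{Albert}. We know of no earlier construction on a general spacetime with timelike boundary.
\sk

The problem cannot be avoided by keeping the interaction away from $\partial M$. The commutator of two interior fields depends on the interaction in the whole causal diamond between them, and this diamond meets $\partial M$ as soon as a reflected signal can pass from one to the other. At $\partial M$ two difficulties appear. First, the renormalized amplitudes of the interior are not integrable. Second, null geodesics may graze the boundary, glide along it or be reflected arbitrarily often in a short time, so the propagator has in general no parametrix made of a direct and a reflected wave.
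\sk

In this paper we solve the problem to all orders of perturbation theory. Theorem \ref{theo:main} states that the time-ordered products of the interior extend to test functions that do not vanish at $\partial M$, and that they can be supplemented by vertices on $\partial M$. At each order the extension is unique up to boundary counterterms with smooth coefficients, whose dimension is bounded by power counting. Theorem \ref{theo:net} turns this into an interacting theory $\BBB\cong\ext\AAA/\III$ on $M$, where $\AAA$ is the usual interacting theory of the interior. Theorem \ref{theo:Dirichlet} shows that, for Dirichlet conditions and even renormalizable interactions, the theory does not depend on the extension and is obtained by simply letting the interaction approach the boundary. This establishes, on curved and time-dependent backgrounds, the behavior predicted in the flat Euclidean case in \cite{Symanzik,DD}.
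\sk

The basic idea is to keep track of frequencies in time only. A solution of the field equation is a smooth function of the spatial variables, up to the boundary, with values in distributions of time. Reflection preserves the sign of the frequency, whatever the rays do. We show that these two facts suffice to multiply time-ordered products. Power counting then follows from energy estimates for rescaled metrics, so that neither a parametrix nor a theorem on the propagation of singularities at the boundary is needed. Several ingredients have precedents. Smoothness in spatial directions goes back to Borchers \cite{Borchers}. The propagation of positive frequency by a commutator argument, without reference to rays, is an idea of \cite{CS}. Smooth families of rescaled metrics were used in \cite{HW2}, and our extension of distributions follows the dyadic method of \cite{BF,Dang}.
\sk

All interacting fields below are formal power series in the coupling. We work with a fixed splitting of $M$ into space and time. Where boundary counterterms are needed, we do not show that they can be chosen in a locally covariant way.
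\sk

The paper is organized as follows. Section \ref{sec:geometry} collects classical facts about the boundary value problem. Section \ref{sec:free} introduces our class of distributions and the algebra of the free field. Section \ref{sec:scaling} develops power counting at the boundary. Time-ordered products are constructed in Section \ref{sec:top} and interacting theories in Section \ref{sec:net}. Section \ref{sec:Dirichlet} treats Dirichlet conditions.

\section{\label{sec:geometry}Spacetimes with timelike boundary}
Let $M$ be a globally hyperbolic spacetime with timelike boundary \cite[Definition 2.9]{BDS} of dimension $m\geq2$. By \cite{AFS} we may write $M=\bbR\times\Sigma$ with metric $-\beta\,dt^2+h_t$, where $\Sigma$ is a manifold with boundary and all slices are Cauchy surfaces. We fix such a splitting. For compact $K\subseteq M$, the sets $J^\pm(K)$ are closed and their intersections with $\{|t|\leq T\}$ are compact. A \textit{region} is a causally convex open subset. Regions contained in $\interior M$ are called \textit{interior}. They are globally hyperbolic spacetimes with empty boundary \cite[Proposition 2.11]{BDS}.
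\sk

All charts consist of $x^0=t$ and a chart of $\Sigma$, and boundary charts take values in $\{x^{m-1}\geq0\}$. Smooth functions and test functions are smooth up to the boundary and need not vanish there. Distributions are dual to such test functions, so they may be concentrated on the boundary.
\sk

We consider the Klein-Gordon operator $P=-\nabla^a\nabla_a+m_0^2+\xi R$ with one of the boundary conditions
\begin{equation}\label{eqn:bc}
\phi|_{\partial M}=0\quad\text{(Dirichlet)}\quad,\qquad(\partial_\nu\phi+\kappa\phi)|_{\partial M}=0\quad\text{(Robin)}\quad,
\end{equation}
where $\kappa\in C^\infty(\partial M,\bbR)$. A \textit{solution} is a smooth function satisfying $P\phi=0$ and \eqref{eqn:bc}.
\sk

Suppose for the moment that $\Sigma$ is compact. Put $\VV=H^1_0(\Sigma)$ in the Dirichlet case and $\VV=H^1(\Sigma)$ in the Robin case. After multiplication by the volume density, the weak form of the problem is given by
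\begin{equation}
L=\partial_t\,b(t)\,\partial_t+A(t)\quad.
\end{equation}
Here $b$ is a positive smooth function and $A(t):\VV\to\VV^\ast$ is a smooth family of symmetric elliptic operators. The following facts are the classical energy and elliptic estimates, see e.g.\ \cite{LM,Wloka} and \cite[Section 24.1]{Hormander}.
\begin{propo}\label{propo:classical}
Let $\Sigma$ be compact.
\begin{itemize}
\item[(a)] On functions with support bounded to the past/future, $L$ has a continuous inverse $G^\pm$ from $C^\infty(\bbR;\VV^\ast)$ to $C^\infty(\bbR;\VV)$. The operators $G^+$ and $G^-$ are transposes of each other, hence they extend to distributions in $t$.
\item[(b)] $\supp G^\pm f\subseteq J^\pm(\supp f)$.
\item[(c)] For $t$ in a bounded interval and $c$ large, $(A(t)+c)^{-1}:H^l(\Sigma)\to H^{l+2}(\Sigma)$ is a smooth family of bounded operators, for every $l\geq0$.
\end{itemize}
The estimates are locally uniform for smooth families of coefficients.
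\end{propo}
If $\Sigma$ is not compact, then by (b) the kernels of $G^\pm$ on a compact subset of $M^2$ can be computed on $\bbR\times\Sigma'$, for a large compact submanifold $\Sigma'\subseteq\Sigma$ with smooth boundary. We shall use this to reduce local statements to the compact case. We put $G:=G^--G^+$.

\section{\label{sec:free}Admissible distributions and the free field}
For $\tau\in\bbR^n$ let $e_\tau=\exp(i\sum_j\tau_jt_j)$, a function on $M^n$. We write $|\tau|=\sum_j|\tau_j|$ and $\br{\tau}=1+|\tau|$, and $\tau^\pm$ for the componentwise positive and negative parts. Let $\|f\|_{r,N}$ be the supremum of the derivatives of $f$ of order at most $r$ in the spatial variables and at most $N$ in the times.
\begin{defi}\label{def:admissible}
A distribution $u$ on an open set $X\subseteq M^n$ is \textit{admissible} if for each compact $K\subseteq X$ there is a number $r$, the \textit{spatial order}, with the following property: For every $N$ there are $N'$ and $C$ such that
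\begin{equation}
|u(fe_\tau)|\leq C\,\br{\tau}^{-N}\,\|f\|_{r,N'}\quad,
\end{equation}
for all test functions $f$ supported in $K$ and all $\tau\in[0,\infty)^n\cup(-\infty,0]^n$.
\end{defi}
It is essential that $r$ does not depend on $N$. Admissibility is a local property and it is preserved under multiplication by smooth functions. Absorbing one half of $e_\tau$ into $f$, we obtain for all $\tau\in\bbR^n$ and both signs
\begin{equation}\label{eqn:admissible}
|u(fe_\tau)|\leq C\,\br{\tau^\pm}^{-N}\br{\tau^\mp}^{N'}\,\|f\|_{r,N'}\quad.
\end{equation}

For $Q\subseteq\bbR^2$ and $\zeta=(\sigma,\sigma')\in\bbR^2$ put $d_Q(\zeta)=1+\mathrm{dist}(\zeta,\bbR^2\setminus Q)$.
\begin{defi}\label{def:positive}
A distribution $w$ on $M^2$ has \textit{frequencies in $Q$} if, for each test function $\chi$, we have $\chi w=\int\hat w(\zeta)\,e^{-i\sigma t+i\sigma't'}d\zeta$ with $\hat w(\zeta)\in C^\infty(\Sigma^2)$, and for all $r,N$ there are $N',C$ such that
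\begin{equation}\label{eqn:positive}
\|\hat w(\zeta)\|_{C^r}\leq C\,\br{\zeta}^{-N}\,d_Q(\zeta)^{N'}\quad.
\end{equation}
For $Q=Q_+:=(0,\infty)^2$ we say that $w$ has \textit{positive frequency}.
\end{defi}
In both definitions, a family is called \textit{bounded} if the constants can be chosen uniformly. It \textit{converges boundedly} if it is bounded and converges in the sense of distributions.
\sk

Since $d_Q$ is Lipschitz, \eqref{eqn:positive} is stable under convolution with rapidly decreasing functions of $\zeta$. Transposition acts by $(\sigma,\sigma')\mapsto(-\sigma',-\sigma)$, so a symmetric distribution of positive frequency is smooth. If $Q\subseteq Q_+\cup-Q_+$, then $d_Q\leq\min(\br\sigma,\br{\sigma'})$. Hence convolving $w$ with a test function in just one of the two times gives a smooth function. Such mollifications converge boundedly to $w$.

\begin{lem}\label{lem:product}
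Let $u$ and $v$ be admissible distributions in disjoint sets of variables $(x_i)_{i\in I}$ and $(x_j)_{j\in J}$. Let $w_1,\dots,w_l$ have positive frequency, and let $i_s\in I$ and $j_s\in J$. The product
\begin{equation}\label{eqn:product}
u\,v\,\prod_{s=1}^lw_s(x_{i_s},x_{j_s})
\end{equation}
has a unique definition that is the usual one for smooth $w_s$ and is continuous under bounded convergence of all factors. It is admissible, and its spatial order is at most the sum of those of $u$ and $v$. Bounded families have bounded products.
\end{lem}
\begin{proof}
Insert the Fourier representations of the $w_s$. The value of \eqref{eqn:product} on $fe_\tau$ is then defined as
\begin{equation}\label{eqn:productintegral}
\int(u\otimes v)\Big(f\,\prod_s\hat w_s(\zeta_s)\;e_\alpha\otimes e_{\alpha'}\Big)\,d\zeta_1\cdots d\zeta_l\quad,
\end{equation}
where $\alpha_i=\tau_i-\sum_{i_s=i}\sigma_s$ and $\alpha'_j=\tau_j+\sum_{j_s=j}\sigma'_s$. Let all components of $\tau$ be non-negative and put
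\begin{equation}
X=1+\sum_s|\sigma_s|\quad,\qquad Y=1+\sum_s|\sigma_s'|\quad,\qquad Y_-=1+\sum_s(\sigma_s')^-\quad.
\end{equation}
Then $\br{\alpha^-}\leq X$ and $\br{\tau_I}\leq\br{\alpha^+}X$. Similarly $\br{\alpha'^-}\leq Y_-$ and $|\tau_J|+Y\leq2\br{\alpha'^+}Y_-$. Let $r$ be the sum of the spatial orders. We apply \eqref{eqn:admissible} to $u$ with exponent $N_1$ and to $v$ with exponent $N_2$. Since $\hat w_s$ does not depend on the times, the integrand is bounded by
\begin{equation}
C\,\|f\|_{r,N_1'+N_2'}\;\br{\tau_I}^{-N_1}X^{N_1+N_1'}\;(|\tau_J|+Y)^{-N_2}\,Y_-^{N_2+N_2'}\;\prod_s\|\hat w_s\|_{C^r}\quad.
\end{equation}
Treating the cases $\sigma_s'>0$ and $\sigma'_s\leq0$ separately in \eqref{eqn:positive}, we find for each $N_3$ a number $N_3'$ such that
\begin{equation}
\prod_s\|\hat w_s\|_{C^r}\leq C_{N_3,N_4}\,X^{-N_3}\,Y^{N_3'}\,Y_-^{-N_4}\qquad\text{for all }N_4\quad.
\end{equation}
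Given $N$, choose successively
\begin{equation}
N_1=N\ ,\quad N_3=N_1+N_1'+l+1\ ,\quad N_2=N+N_3'+l+1\ ,\quad N_4=N_2+N_2'\quad.
\end{equation}
The integrand is then at most $C\|f\|_{r,N_1'+N_2'}\br\tau^{-N}(XY)^{-l-1}$, which is integrable. For non-positive $\tau$ one exchanges the roles of $u$ and $v$. This proves the bounds. Under bounded convergence, $\hat w_s(\zeta)$ converges in $C^\infty$ for each $\zeta$, so continuity follows from dominated convergence in \eqref{eqn:productintegral}. Uniqueness follows by mollification.
\end{proof}
By mollification, identities that hold for smooth $w_s$, such as associativity and the Leibniz rule, remain valid. For the same reason \eqref{eqn:product} agrees with H\"ormander's product when the latter is defined.

\begin{lem}\label{lem:G}
The kernel of $G$ has frequencies in $Q_+\cup-Q_+$. For a smooth family of coefficients, the same holds locally uniformly for all derivatives of $G$ with respect to the parameters.
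\end{lem}
\begin{proof}
We may assume that $\Sigma$ is compact. We first prove \eqref{eqn:positive} with the norm of operators $\VV^\ast\to\VV$ in place of the $C^r$-norm, for a cutoff $\chi(t)\chi(t')$. Proposition \ref{propo:classical}~(a) gives
\begin{equation}\label{eqn:regular}
\|\hat G\|\leq C\br\sigma^{-N}\br{\sigma'}^{N'}\quad,\qquad\|\hat G\|\leq C\br{\sigma'}^{-N}\br{\sigma}^{N'}\quad.
\end{equation}
It remains to show rapid decay where $\sigma\sigma'\leq0$. Choose an even real test function $\rho$ on $\bbR$ that equals $1$ near $0$. Let $K$ be convolution in time with the principal value of $\rho(s)/2\pi s$, and put
\begin{equation}
\Pi=\tfrac12-iK\quad.
\end{equation}
Then $\Pi e^{-i\sigma t}=\varpi(\sigma)e^{-i\sigma t}$, where $\varpi$ tends rapidly to $1$ at $+\infty$ and to $0$ at $-\infty$. For a smooth operator-valued function $a(t)$, the commutator $[\Pi,a]$ has a smooth, properly supported kernel, because $(a(t)-a(t'))/(t-t')$ is smooth. So $[\Pi,L]$ is smoothing in time, and by Proposition \ref{propo:classical}~(a) the same is true of
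\begin{equation}
[\Pi,G^\pm]=-G^\pm\,[\Pi,L]\,G^\pm\quad.
\end{equation}
Since $[\Pi,\chi]$ and $\Pi(1-\Pi)$ are smoothing as well, $\Pi\chi G\chi(1-\Pi)$ has a smooth and compactly supported kernel. Thus $\varpi(\sigma)\hat G(\zeta)(1-\varpi(\sigma'))$ decays rapidly. Together with \eqref{eqn:regular} this gives rapid decay for $\sigma\geq0\geq\sigma'$. The opposite quadrant follows because $G$ is real.
\sk

The equation $LG=0$ can be written as
\begin{equation}\label{eqn:bootstrap}
G=(A(t)+c)^{-1}\,(c-\partial_tb\,\partial_t)\,G\quad.
\end{equation}
The estimate \eqref{eqn:positive} is stable under time derivatives and under multiplication by smooth operator-valued functions of time. We iterate \eqref{eqn:bootstrap} and its transpose and use Proposition \ref{propo:classical}~(c). This gives the estimate in the norm of operators $H^l(\Sigma)^\ast\to H^l(\Sigma)$ for every $l$, and hence in every $C^r(\Sigma^2)$.
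\sk

A parameter derivative of $G^\pm$ is a sum of products $\pm G^\pm L_1G^\pm\cdots L_kG^\pm$, where the $L_i$ are parameter derivatives of $L$. These products and their transposes are continuous on smooth functions of time, and they commute with $\Pi$ up to smoothing operators. So the first step applies to them. For the second step one differentiates \eqref{eqn:bootstrap}.
\end{proof}

\begin{propo}\label{propo:omega}
There is a distribution $\omega$ of positive frequency that satisfies the field equation and \eqref{eqn:bc} in both variables and for which $\omega-\frac i2G$ is real and symmetric. It is unique up to a smooth function, and it differs by a smooth function from
\begin{equation}\label{eqn:omega0}
\omega_0=\tfrac i2(\Pi G+G\Pi)=\tfrac i2G+\tfrac12(KG+GK)\quad.
\end{equation}
Its restriction to each interior region satisfies the Hadamard condition.
\end{propo}
\begin{proof}
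By Lemma \ref{lem:G} and the decay of $\varpi$, the distribution $\omega_0$ has positive frequency. Let $\vartheta(t)$ be smooth, zero for $t\leq0$ and one for $t\geq1$, and put
\begin{equation}
\Theta=(G^+-G^-)[L,\vartheta]=1-\big(G^+\vartheta+G^-(1-\vartheta)\big)L\quad,\qquad\omega=\Theta\,\omega_0\,\Theta^{\mathrm t}\quad.
\end{equation}
On a compact subset of $M^2$ this involves only a compact part of $M$, so we may again assume that $\Sigma$ is compact. As $L\Theta=0$ and $\Theta G=G$, we see that $\omega$ is a bisolution and that $\omega-\frac i2G$ is real and symmetric. Since $L\omega_0=\frac i2[L,\Pi]G$ and its transpose are smoothing in time, so is $\omega-\omega_0$. Hence $\omega$ satisfies \eqref{eqn:positive} for $Q_+$ in operator norm, and by the argument following \eqref{eqn:bootstrap} it has positive frequency. Now $\omega-\omega_0$, like the difference of two choices of $\omega$, is symmetric and of positive frequency, and therefore smooth.
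\sk

On an interior region, $G$ is the usual causal propagator. Its wave front set consists of pairs of null covectors, none of which annihilates $\partial_t$. Shrinking the support of $\rho$ changes $\omega_0$ only by a smooth function. So $\Pi$ acts on $G$ as a microlocal projection, and the wave front set of $\omega$ is the positive frequency half of that of $G$.
\end{proof}

We fix such an $\omega$. Consider the polynomial functionals $F(\phi)=\sum_nF_n(\phi^{\otimes n})$ on $C^\infty(M,\bbR)$ whose coefficients $F_n$ are admissible and compactly supported. Integrating out variables and pushing forward to partial diagonals preserve admissibility. So by Lemma \ref{lem:product} these functionals form an associative $\ast$-algebra under complex conjugation and
\begin{equation}\label{eqn:star}
F\star F'=\sum_{l\geq0}\frac1{l!}\,\big\langle F^{(l)}\otimes F'^{(l)},\,\omega^{\otimes l}\big\rangle\quad.
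\end{equation}
The functionals that vanish on all solutions form an ideal. Indeed, if we mollify $\omega$ in the second time only, it becomes a smooth solution in the first variable, so that \eqref{eqn:star} vanishes on solutions when $F$ does. The other order follows by conjugation. We denote the quotient by $\WWW(M)$.

\section{\label{sec:scaling}Power counting at the boundary}
We scale towards $Z=\partial M$. For auxiliary spacetimes with empty boundary we put $Z=M$ instead. We work in a chart and write $\bbH$ for its model space, which is the half space in the first case and $\bbR^m$ in the second. Let
\begin{equation}
\Delta_Z=\{(p,\dots,p):p\in Z\}\subseteq M^n\quad,\qquad q=nm-\dim Z\quad.
\end{equation}
We use the same notation in $\bbH^n$. Given $D\in\bbR$, a point $p\in Z$ and a dyadic number $\lambda=2^{-j}\leq1$, put
\begin{equation}
u_{p,\lambda}(y_1,\dots,y_n)=\lambda^D\,u(p+\lambda y_1,\dots,p+\lambda y_n)\quad.
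\end{equation}
\begin{defi}\label{def:dimension}
An admissible distribution $u$ on $M^n$ has \textit{dimension at most $D$} if, for all $\eps>0$ and all multi-indices $\alpha$, the family $\lambda^\eps\,\partial_p^\alpha u_{p,\lambda}$ is bounded on each compact subset of $\bbH^n$, for $p$ in a compact set and $\lambda$ small. The spatial order must not depend on $\eps$ or on the number of time derivatives in $\partial_p^\alpha$. For $u$ defined on $M^n\setminus\Delta_Z$ we use compact subsets of $\bbH^n\setminus\Delta_Z$. For distributions of positive frequency we use boundedness in the sense of Definition \ref{def:positive}.
\end{defi}
This does not depend on the chart, because a change of charts rescales to a smooth family of spatial diffeomorphisms that is independent of $p^0$. Smooth functions have dimension at most $0$. By Lemma \ref{lem:product} and the Leibniz rule, dimensions add in the product \eqref{eqn:product}.
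\sk

By a \textit{local extension} at a point of $M$ we mean a spacetime $\widetilde M=\bbR\times\mathbb T^{m-1}$, with a metric of the form $-\beta\,dt^2+h_t$, that contains a coordinate neighborhood of this point with its metric. It is obtained by extending the coefficients $\beta$ and $h$. We denote by $\widetilde\omega$ the distribution of Proposition \ref{propo:omega} on $\widetilde M$.
\begin{propo}\label{propo:scaling}
\begin{itemize}
\item[(a)] $\omega$ has dimension at most $m-2$.
\item[(b)] Let $\widetilde M$ be a local extension at a boundary point, let $p\in\partial M$ range over a small neighborhood of this point, and let $y_0\in\interior\bbH$. Then there is a neighborhood of $(y_0,y_0)$ on which the families $\lambda^\eps\partial_p^\alpha(\omega-\widetilde\omega)_{p,\lambda}$, formed with $D=m-2$, are bounded in $C^\infty$.
\end{itemize}
\end{propo}
\begin{proof}
(a): It suffices to treat $\omega_0$. On a given compact set, $G_{p,\lambda}$ is the propagator of the problem with coefficients $\beta$, $h$, $\lambda^2(m_0^2+\xi R)$ and $\lambda\kappa$, all evaluated at $p+\lambda y$. By finite propagation speed this problem can be posed on a fixed compact piece of $\bbH$. Its coefficients are smooth in $(p,\lambda)$ up to $\lambda=0$. So Lemma \ref{lem:G} applies uniformly to $\partial_p^\alpha G_{p,\lambda}$.
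\sk

Let $\omega^{(\mu)}$ be given by \eqref{eqn:omega0} with $\rho(s/\mu)$ in place of $\rho(s)$. Summing over dyadic $\mu$, we have
\begin{equation}\label{eqn:dyadicomega}
\omega_0=\omega^{(\lambda)}+\sum_{\lambda<\mu\leq1}r^{(\mu)}\quad,\qquad r^{(\mu)}=\omega^{(\mu)}-\omega^{(\mu/2)}\quad.
\end{equation}
The rescaled first term is \eqref{eqn:omega0} with $G_{p,\lambda}$ in place of $G$. It is therefore bounded, with all $p$-derivatives. Next, $(r^{(\mu)})_{p,\mu}$ is a sum of two convolutions of $G_{p,\mu}$ with a fixed test function in one time variable, so it is bounded in $C^\infty$, with all $p$-derivatives. The same then holds for
\begin{equation}
(r^{(\mu)})_{p,\lambda}(y)=(\lambda/\mu)^{m-2}\,(r^{(\mu)})_{p,\mu}(\lambda y/\mu)\quad.
\end{equation}
The finitely many $\mu$ that are too large for the chart contribute fixed smooth functions. There are $O(|\log\lambda|)$ terms in total, which proves (a).
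\sk

(b): By finite propagation speed, the rescaled propagators of $M$ and $\widetilde M$ agree on a fixed neighborhood of $(y_0,y_0)$. Continue the sum in \eqref{eqn:dyadicomega} down to $\delta\lambda$, for a small fixed dyadic $\delta$. Near $(y_0,y_0)$ the first terms for $M$ and $\widetilde M$ then cancel. The remaining terms are estimated as in (a).
\end{proof}

A \textit{counterterm of order $d$} is a distribution that in charts has the form
\begin{equation}\label{eqn:counterterm}
f\longmapsto\sum_{|\gamma|\leq d}\int_Zc_\gamma(p)\,\partial^\gamma f(p,\dots,p)\,dp\quad,\qquad c_\gamma\text{ smooth}\quad.
\end{equation}
Integration by parts in $p^0$ shows that it is admissible and has dimension at most $q+d$.
\begin{propo}\label{propo:extension}
\begin{itemize}
\item[(a)] Every admissible $u$ on $M^n\setminus\Delta_Z$ of dimension at most $D$ has an admissible extension $Eu$ to $M^n$ of dimension at most $D$. The map $E$ is linear. It preserves uniform bounds and, for families with uniform bounds, convergence.
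\item[(b)] Let $v$ be a distribution supported in $\Delta_Z$ such that, locally uniformly in $p$,
\begin{equation}\label{eqn:weak}
\partial_p^\alpha v_{p,\lambda}(f)=O(\lambda^{-\eps})\qquad\text{for all }\alpha,\ \eps>0\text{ and all test functions }f\quad.
\end{equation}
Then $v$ is a counterterm of order at most $D-q$. In particular, $v=0$ if $D<q$.
\end{itemize}
\end{propo}
\begin{proof}
By a partition of unity we may work on $\bbH^n$. For $y\in\bbH^n$ let $y_\parallel\in Z$ consist of the components of $y_1$ tangent to $Z$, and let $y_\perp=y-(y_\parallel,\dots,y_\parallel)$. Choose test functions $\eta(y_\parallel)$ of integral $1$ and $\psi(y_\perp)$ equal to $1$ near $0$.
\sk

(a): Put $\theta(y)=\eta(y_\parallel)(\psi(y_\perp)-\psi(2y_\perp))$ and $f^{p,\lambda}(y)=f(p+\lambda y)$. If $f$ vanishes near $\Delta_Z$, a change of variables gives
\begin{equation}
u(f)=u\big((1-\psi)f\big)+\sum_\lambda\lambda^{q-D}\int_Zu_{p,\lambda}\big(\theta f^{p,\lambda}\big)\,dp\quad.
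\end{equation}
Let $d=\max(\lfloor D-q\rfloor,-1)$. Let $\mathsf J$ denote the Taylor polynomial of degree $d$ at $y=0$, with $\mathsf J=0$ for $d=-1$. For arbitrary $f$ we define
\begin{equation}\label{eqn:E}
Eu(f)=u\big((1-\psi)f\big)+\sum_\lambda\lambda^{q-D}\int_Zu_{p,\lambda}\big(\theta\,(1-\mathsf J)f^{p,\lambda}\big)\,dp\quad.
\end{equation}
Take $f=Fe_\tau$, where all components of $\tau$ have the same sign. By Taylor's formula, $(1-\mathsf J)f^{p,\lambda}$ is $\lambda^{d+1}$ times a finite sum of averages, over $s\in[0,1]$, of terms $y^\gamma(\partial^\gamma f)(p+s\lambda y)$ with $|\gamma|=d+1$. We have $\partial^\gamma f=F_\gamma e_\tau$, where $\|F_\gamma\|_{r,N'}\leq C\br\tau^{d+1}\|F\|_{r+d+1,N'+d+1}$, and
\begin{equation}
e_\tau(p+s\lambda y)=e^{\pm i|\tau|p^0}\,e_{s\lambda\tau}(y)\quad.
\end{equation}
We integrate by parts $N$ times in $p^0$. The derivatives fall on $F_\gamma$ and on $u_{p,\lambda}$, whose spatial order $r$ they do not change. The components of $s\lambda\tau$ have the same sign, so Definition \ref{def:admissible} applies. Hence the summand in \eqref{eqn:E} is at most
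\begin{equation}\label{eqn:summand}
C\,\lambda^{q-D+d+1-\eps}\;\br\tau^{d+1-N}\;\|F\|_{r+d+1,N''}\quad,
\end{equation}
for some $N''$. The exponent of $\lambda$ is positive for small $\eps$. So the series converges and $Eu$ is an admissible extension of $u$.
\sk

We now estimate its dimension. Since $E$ commutes with translations along $Z$, derivatives in $p$ may be put on $u$, and it suffices to bound $(Eu)_{p,\mu}$. Let $C_\lambda$ be the term containing $\mathsf J$ in the summand of \eqref{eqn:E}. It is a counterterm of order $d$ with coefficients
\begin{equation}
c_{\lambda,\gamma}(p)=\lambda^{q-D+|\gamma|}\,u_{p,\lambda}(\theta y^\gamma)/\gamma!\quad.
\end{equation}
Rescaling \eqref{eqn:E} gives
\begin{equation}
(Eu)_{p,\mu}=E(u_{p,\mu})-\sum_{\mu<\lambda\leq1}(C_\lambda)_{p,\mu}\quad.
\end{equation}
Because $(u_{p,\mu})_{p',\lambda}=u_{p+\mu p',\mu\lambda}$, the estimate \eqref{eqn:summand} applies to $E(u_{p,\mu})$ with an extra factor $\mu^{-\eps}$. The coefficients of $(C_\lambda)_{p,\mu}$ are $\mu^{D-q-|\gamma|}c_{\lambda,\gamma}(p+\mu p')$. They are $O((\mu/\lambda)^{D-q-|\gamma|}\lambda^{-\eps})=O(\mu^{-\eps})$, together with all derivatives, and there are $O(|\log\mu|)$ of them. So $Eu$ has dimension at most $D$. All constants depend only on those for $u$, and the claim about convergence follows from dominated convergence.
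\sk

(b): Locally $v(f)=\sum_\gamma c_\gamma(\partial_\perp^\gamma f|_{\Delta_Z})$, a finite sum with distributions $c_\gamma$ on $Z$. For a test function $\varphi$ on $Z$ write $\varphi_\lambda=\lambda^{-\dim Z}\varphi(\cdot/\lambda)$. Applying \eqref{eqn:weak} to $f=\varphi(-y_\parallel)\,y_\perp^\gamma\,\psi(y_\perp)$ gives
\begin{equation}\label{eqn:besov}
\partial^\alpha c_\gamma\ast\varphi_\lambda=O\big(\lambda^{q+|\gamma|-D-\eps}\big)\qquad\text{for all }\alpha\text{ and }\varphi\quad.
\end{equation}
Hence $c_\gamma=0$ for $|\gamma|>D-q$. For the other $\gamma$, fix an integer $k>D-q$ and choose $\varphi$ with integral $1$ and vanishing moments of orders $1,\dots,k-1$. Then $\varphi_{1/2}-\varphi$ is a sum of $k$-th derivatives of test functions. By \eqref{eqn:besov}, every derivative of $c_\gamma\ast(\varphi_{\lambda/2}-\varphi_\lambda)$ is $O(\lambda^{k+q-D-\eps})$. The telescoping series for $c_\gamma$ therefore converges in $C^\infty$.
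\end{proof}

\section{\label{sec:top}Time-ordered products}
A \textit{vertex} consists of a point $x_j\in M$, an exponent $k_j\geq0$ and a label ``bulk'' or ``boundary''. It stands for $\phi(x_j)^{k_j}$, integrated over $M$ or over $\partial M$. We suppress the labels. As usual, the time-ordered product of a finite set $I$ of vertices is described by its Wick expansion
\begin{equation}\label{eqn:Wick}
T_k(f)(\phi)=\sum_{e\leq k}\binom ke\,t_{k-e}\Big(f\,\prod_{j\in I}\phi(x_j)^{e_j}\Big)\quad,
\end{equation}
where $k=(k_j)_{j\in I}$ and the $t_k$ are distributions on $M^I$. If they are admissible, \eqref{eqn:Wick} defines an element of $\WWW(M)$. We collect them in a formal series $t_I=\sum_kt_k\,a^k/k!$ in real variables $a_j$, with $t_\emptyset=1$. By Wick's theorem, the product \eqref{eqn:star} corresponds to the associative product
\begin{equation}
t_I\circ t_J=t_I\,t_J\,\exp\Big(\sum_{i\in I,\,j\in J}a_ia_j\,\omega(x_i,x_j)\Big)\quad.
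\end{equation}
For a non-empty proper subset $I$ of $[n]=\{1,\dots,n\}$, define the open set
\begin{equation}
\mathcal C_I=\big\{x\in M^n:\ x_i\notin J^-(x_j)\text{ for all }i\in I,\ j\in I^c\big\}\quad.
\end{equation}
\begin{defi}\label{def:top}
A \textit{system of time-ordered products} on $M$ is a family of admissible distributions $t_k$ with the following properties:
\begin{itemize}
\item[(T1)] \textit{Normalization:} They are symmetric under permutations of the vertices, vanish for odd $|k|$, and are supported where all boundary vertices lie on $\partial M$. For a single vertex, $t_0$ is integration over $M$ or over $\partial M$, according to the label.
\item[(T2)] \textit{Causal factorization:} $t_{[n]}=t_I\circ t_{I^c}$ on $\mathcal C_I$.
\item[(T3)] \textit{Unitarity:} $\sum_{I\subseteq[n]}(-1)^{|I|}\;\overline{t_I}\circ t_{I^c}=0$ for $n\geq1$.
\item[(T4)] \textit{Power counting:} $t_k$ has dimension at most $D_k:=|k|(m-2)/2+n_\partial$, where $n_\partial$ is the number of boundary vertices.
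\end{itemize}
\end{defi}

Our input is a renormalization prescription for spacetimes with empty boundary.
\begin{defi}\label{def:bulk}
A \textit{bulk prescription} assigns distributions $t_k^\omega$, with bulk vertices only, to each globally hyperbolic spacetime with empty boundary and each Hadamard bisolution $\omega$ on it. They satisfy (T1)--(T3), with products in the sense of H\"ormander, and the following conditions:
\begin{itemize}
\item[(B1)] They are compatible with isometric embeddings that preserve the orientations and have causally convex image. For a smooth symmetric bisolution $w$,
\begin{equation}\label{eqn:reorder}
t_I^{\omega+w}=t_I^\omega\,\exp\Big(\tfrac12\sum_{i,j\in I}a_ia_j\,w(x_i,x_j)\Big)\quad.
\end{equation}
\item[(B2)] $t_k^\omega$ satisfies the estimate \eqref{eqn:weak} with $D=D_k$.
\end{itemize}
\end{defi}
\begin{rem}
The time-ordered products of Hollands and Wald \cite{HW1,HW2,HW3} form a bulk prescription. Condition (B1) is their local covariance, written in terms of Wick expansions. Condition (B2) follows from their scaling and smoothness axioms. Indeed, by \eqref{eqn:reorder} it suffices to check it for normal ordering with the Hadamard parametrix. Then $(t_k)_{p,\lambda}$ is a polynomial in $\log\lambda$ whose coefficients are combinations of the distributions $t_k$ of rescaled backgrounds, and these depend smoothly on $(p,\lambda)$ up to $\lambda=0$.
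\end{rem}

The first step of the induction takes place away from the total diagonal $\Delta_M$.
\begin{lem}\label{lem:glue}
Suppose that admissible distributions satisfying (T1), (T2) and (T4) are given for fewer than $n$ vertices. Then the products $t_I\circ t_{I^c}$ on the sets $\mathcal C_I$ glue to admissible distributions $t^0_k$ on $M^n\setminus\Delta_M$. Their rescalings satisfy the bounds of Definition \ref{def:dimension}, with $D=D_k$, away from the total diagonal of $\bbH^n$.
\end{lem}
\begin{proof}
Consider a configuration outside the total diagonal. If its times are not all equal, let $I$ index the latest points. Otherwise let $I$ index the points that coincide with the first one. In both cases the configuration lies in $\mathcal C_I$. On $\mathcal C_I\cap\mathcal C_J$ we have by (T2)
\begin{equation}
t_I\circ t_{I^c}=t_{I\cap J}\circ t_{I\setminus J}\circ t_{J\setminus I}\circ t_{(I\cup J)^c}\quad.
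\end{equation}
The points in $I\setminus J$ are causally disjoint from those in $J\setminus I$, and $\omega$ is symmetric on such pairs. So the two middle factors commute and the expression is symmetric in $I$ and $J$. Hence the products glue, and the result is admissible by Lemma \ref{lem:product}.
\sk

For $y\in\bbH^n$ outside the total diagonal, choose $I$ by the same rule. The coordinate speed of light is locally bounded. So $y$ has a neighborhood that is mapped into $\mathcal C_I$ by $y'\mapsto p+\lambda y'$, for all $p$ in a compact set and all small $\lambda$. There the bounds follow from (T4) and Proposition \ref{propo:scaling}~(a), because each factor $\omega$ replaces two fields of dimension $(m-2)/2$.
\end{proof}

\begin{lem}\label{lem:bulk}
On a local extension $\widetilde M$, the distributions $t_k^{\widetilde\omega}$ of a bulk prescription are admissible and have dimension at most $D_k$.
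\end{lem}
\begin{proof}
We use induction on the number $n$ of vertices, with $Z=\widetilde M$. For $n=1$, the distributions are smooth by (B2) and Proposition \ref{propo:extension}~(b). For $n>1$, the restriction of $t_k^{\widetilde\omega}$ to the complement of the diagonal is the distribution $t_k^0$ of Lemma \ref{lem:glue}. So $t_k^{\widetilde\omega}-Et_k^0$ is supported on the diagonal and satisfies \eqref{eqn:weak}. By Proposition \ref{propo:extension}~(b) it is a counterterm of order at most $D_k-q$, which proves the claim.
\end{proof}

We are now in a position to prove our main result.
\begin{theo}\label{theo:main}
Let $M$ be a globally hyperbolic spacetime with timelike boundary, equipped with Dirichlet or Robin boundary conditions, and fix a bulk prescription.
\begin{itemize}
\item[(a)] There is a system of time-ordered products on $M$ whose restriction to each interior region is given by the bulk prescription.
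\item[(b)] If two such systems agree for fewer than $n$ vertices, then their distributions $t_k$ with $n$ vertices differ by counterterms on $\partial M$ of order at most
\begin{equation}\label{eqn:order}
D_k-(n-1)m-1\quad.
\end{equation}
Conversely, any counterterms $v_k$ of this order occur in this way, provided that adding them preserves (T1) and that $i^{n-1}v_k$ is real.
\end{itemize}
\end{theo}
\begin{proof}
(a): Suppose that the system has been constructed for fewer than $n$ vertices, where $n\geq1$. Lemma \ref{lem:glue} defines $t^0_k$ on $M^n\setminus\Delta_M$. For an interior region $V$, define $t_k^0$ on $V^n$ as $t_k^{\omega|_V}$ if all vertices are bulk vertices, and as zero otherwise. These definitions agree on overlaps by (B1), by causal factorization in $V$ and by the induction hypothesis. So $t^0_k$ is defined on $M^n\setminus\Delta_{\partial M}$.
\sk

We claim that $t_k^0$ is admissible and has dimension at most $D_k$. By Lemma \ref{lem:glue} we only need to consider bulk vertices near an interior point of the total diagonal. A small diamond around such a point is a region both in $M$ and in a local extension $\widetilde M$. On it, (B1) gives
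\begin{equation}\label{eqn:compare}
t^0_{[n]}=t_{[n]}^{\widetilde\omega}\,\exp\Big(\tfrac12\sum_{i,j}a_ia_j\,(\omega-\widetilde\omega)(x_i,x_j)\Big)\quad,
\end{equation}
which is admissible by Lemma \ref{lem:bulk}. Now let $p\in\partial M$ and $y_0\in\interior\bbH$. The diamond around $p+\lambda y_0$ can be taken of size proportional to $\lambda$, with one $\widetilde M$ for all small $\lambda$ and all $p$ near a given boundary point. So the rescaled form of \eqref{eqn:compare} holds on a fixed neighborhood of $(y_0,\dots,y_0)$. There the first factor is controlled by Lemma \ref{lem:bulk} and the second by Proposition \ref{propo:scaling}~(b). This proves the claim.
\sk

Define $t_k$ by symmetrizing $Et_k^0$ over the permutations of the vertices. For a single boundary vertex with $k=0$ we use integration over $\partial M$ instead, which has dimension $1$. Then (T1), (T2) and (T4) hold. To arrange (T3), consider
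\begin{equation}
\Xi=i^n\sum_{I\subseteq[n]}(-1)^{|I|}\;\overline{t_I}\circ t_{I^c}\quad.
\end{equation}
This is real and symmetric. It vanishes on each $\mathcal C_I$ by (T2) and unitarity at lower order. It vanishes near interior points of the diagonal by unitarity of the bulk prescription. Its coefficients have dimension at most $D_k$, so they are counterterms on $\partial M$. Replacing $t_{[n]}$ by $t_{[n]}-\frac12i^{-n}\Xi$ establishes (T3) and preserves the other properties. This completes the induction.
\sk

(b): The difference is supported in $\Delta_{\partial M}$, whose codimension is $q=(n-1)m+1$. So the first statement follows from Proposition \ref{propo:extension}~(b). Adding counterterms as in the second statement preserves (T1)--(T4) for $n$ vertices, and the induction in (a) can be continued from there.
\end{proof}

\begin{rem}
The bound \eqref{eqn:order} has the following meaning. Call an interaction \textit{renormalizable} if its bulk terms have dimension at most $m$ and its boundary terms have dimension at most $m-1$. By \eqref{eqn:Wick} and \eqref{eqn:order}, a boundary counterterm with $l$ fields and $d$ derivatives can then occur only if
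\begin{equation}
l\,(m-2)/2+d\leq m-1\quad,
\end{equation}
whatever the order $n$. So a renormalizable theory remains renormalizable in the presence of an arbitrary timelike boundary. For $\phi^4$ in four dimensions, the only field-dependent terms are $\phi^2$ and $\phi\,\partial\phi$.
\end{rem}

\section{\label{sec:net}Interacting quantum field theories}
Fix a system as in Theorem \ref{theo:main}. A \textit{coupling} is a finite family $f=(f_k)$ of real test functions, indexed by exponents and labels. Its S-matrix is the formal series
\begin{equation}
S(f)=\sum_{n\geq0}\frac{i^n}{n!}\sum_{k_1,\dots,k_n}T_k(f_{k_1}\otimes\cdots\otimes f_{k_n})
\end{equation}
with coefficients in $\WWW(M)$. It is unitary by (T3). As in \cite{EG,BF}, (T2) yields Bogoliubov's relation
\begin{equation}\label{eqn:Bogoliubov}
S(f+f'+f'')=S(f+f')\star S(f')^{-1}\star S(f'+f'')\qquad\text{if }\ \supp f\cap J^-(\supp f'')=\emptyset\quad.
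\end{equation}
An \textit{interaction} $U$ consists of two real polynomials in $\phi$, one for the bulk and one for the boundary. Together with a real test function $g$ it determines a coupling $gU$. With a formal parameter $z$, put
\begin{equation}
S_g(f)=S(zgU)^{-1}\star S(zgU+f)\quad.
\end{equation}
The multilinear Taylor coefficients $R_g(f_1,\dots,f_l)\in\WWW(M)[[z]]$ of $f\mapsto S_g(f)$ are the interacting fields and their time-ordered products.
\sk

Recall from \cite{BDS} that an object of $\QFT(M)$ is a functor from the regions that are stable under Cauchy development to $\ast$-algebras, such that algebras of causally disjoint regions commute. The time-slice axiom is encoded in this choice of regions, which we call \textit{stable}. The category $\QFT(\interior M)$ is defined in the same way with interior regions, and $\ext$ is left adjoint to the restriction functor $\res$.
\sk

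Let $V$ be a stable region. We introduce a symbol $R(f_1,\dots,f_l)$ whenever $f_1,\dots,f_l$ are bulk couplings supported in a common stable interior region contained in $V$. Given finitely many symbols, let $K$ be the union of the supports of their couplings. We call $g$ \textit{adapted} to them if $g=1$ near the compact set $J^+(K)\cap J^-(K)$. This set in general meets $\partial M$, which is why we need Theorem \ref{theo:main}. Let $\BBB(V)$ be the $\ast$-algebra over $\bbC[[z]]$ generated by the symbols, modulo all relations that hold among the $R_g$ for every adapted $g$.
\sk

Carrying out the same construction inside each interior region, with the bulk prescription, gives the interacting theory $\AAA\in\QFT(\interior M)$ of \cite{BF,HW1}.
\begin{theo}\label{theo:net}
For every interaction $U$, the algebras $\BBB(V)$ define a theory $\BBB\in\QFT(M)$ with injective structure maps. It is additive from the interior and F-local, i.e.\ $\res\BBB\cong\AAA$. Consequently,
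\begin{equation}
\BBB\,\cong\,\ext\AAA/\III
\end{equation}
for an ideal $\III$ that is trivial on the interior.
\end{theo}
\begin{proof}
We follow the algebraic adiabatic limit of \cite{BF}. If $g$ and $g'$ are both adapted, we can write $g'-g=g_++g_-$, where $\supp g_\pm$ is disjoint from $J^\mp(K)$. For $f$ supported in $K$, \eqref{eqn:Bogoliubov} gives
\begin{equation}
S_{g'}(f)=S_{g+g_-}(f)=S_g(zg_-U)^{-1}\star S_g(f)\star S_g(zg_-U)\quad.
\end{equation}
So a relation that holds for one adapted $g$ holds for all of them. It follows that the relations form a proper $\ast$-ideal and that inclusions of regions induce injective homomorphisms. For couplings $f,f'$ with causally disjoint supports, \eqref{eqn:Bogoliubov} gives
\begin{equation}
S_g(f)\star S_g(f')=S_g(f+f')=S_g(f')\star S_g(f)\quad.
\end{equation}
Hence $\BBB\in\QFT(M)$, and it is additive from the interior by construction.
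\sk

If $V$ is interior, we may choose $g$ with support in $V$. By Theorem \ref{theo:main}~(a), the functionals $R_g$ and their products are then those of the bulk prescription on $V$. Moreover, a functional supported in $V$ vanishes on the solutions on $M$ if and only if it vanishes on the solutions on $V$. This is because a solution on $V$ agrees on any given compact subset with $Gf$, for some $f\in C^\infty_{\mathrm c}(V)$. So $\BBB(V)\cong\AAA(V)$, naturally in $V$. The last statement is \cite[Corollary 5.7 and Theorem 5.10]{BDS}.
\end{proof}

\begin{rem}
The theory $\AAA$ depends only on the bulk interaction and the bulk prescription. The boundary condition \eqref{eqn:bc}, the boundary interaction and the boundary counterterms enter only through the ideal $\III$. If the bulk interaction vanishes, Theorem \ref{theo:net} describes a free field subject to nonlinear boundary conditions.
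\end{rem}

\section{\label{sec:Dirichlet}Example: Dirichlet boundary conditions}
In this section we impose Dirichlet conditions. We take an even bulk interaction $U$ with $(m-2)\deg U\leq2m$ and no boundary interaction. This includes $\phi^4$ for $m=4$, $\phi^6$ for $m=3$ and all even polynomials for $m=2$.
\sk

Let $\varrho$ be a smooth function on $\Sigma$ that is positive in the interior and vanishes simply on $\partial\Sigma$. Let $\chi\in C^\infty(\bbR,\bbR)$ vanish near $0$ and equal $1$ on $[1,\infty)$. For $0<\delta\leq1$ put $\chi_\delta=\chi(\varrho/\delta)$.
\begin{theo}\label{theo:Dirichlet}
Let $g$ be a real test function on $M$ and let $f$ be a bulk coupling supported in $\interior M$. Then
\begin{equation}\label{eqn:limit}
S_g(f)=\lim_{\delta\to0}S_{\chi_\delta g}(f)\quad,
\end{equation}
at each order in $z$ and $f$ and on each smooth configuration that vanishes on $\partial M$. In particular, the theory $\BBB$ does not depend on the choice of extension in Theorem \ref{theo:main}.
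\end{theo}
\begin{proof}
We use boundary charts in which $x^{m-1}=\varrho$. Configurations vanishing on $\partial M$ have the form $\phi=\varrho\psi$ with $\psi$ smooth. On functionals of $\psi$, the product \eqref{eqn:star} is given by
\begin{equation}
\omega^\flat=\omega/(\varrho\otimes\varrho)\quad.
\end{equation}
Since $\hat\omega(\zeta)$ is smooth and vanishes on $\partial\Sigma$ in each variable, this division costs only two spatial derivatives in \eqref{eqn:positive}. So $\omega^\flat$ has positive frequency and dimension at most $m$.
\sk

Expand $S(zgU+f)$ in $g$ and $f$. The term with $n$ vertices is a sum over multi-indices $e$ of admissible distributions $F_e$, applied to the product of the test functions and of $\prod_j\psi(x_j)^{e_j}$. We let the vertices that belong to $f$ range over $\interior M$ only. If all vertices belong to $U$, then $F_e$ is $\prod_j\varrho(x_j)^{e_j}$ times a linear combination of distributions $t_{k-e}$. It vanishes for odd $|e|$. Each factor $\varrho$ lowers the dimension by one, so by (T4) it has dimension at most
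\begin{equation}
D(n,e):=nm-|e|\,m/2\quad.
\end{equation}
These bounds are compatible with the product, in which one factor $\omega^\flat$ replaces two factors $\psi$.
\sk

To remove divergent vacuum amplitudes, we consider
\begin{equation}
S^\delta(g,f)=\exp\Big(\sum_{n\geq1}z^nc_n^\delta(g^{\otimes n})\Big)\,S(z\chi_\delta gU+f)\quad,
\end{equation}
where $c_n^\delta$ is a symmetric counterterm on $\partial M$ of dimension at most $nm$, still to be chosen. The prefactor is a scalar, and it preserves causal factorization because each $c_n^\delta$ is supported on the diagonal. Let $F_e^\delta$ be the coefficients of $S^\delta$. We claim that the $c_n^\delta$ can be chosen such that:
\begin{itemize}
\item[(i)] $F_e^\delta$ converges boundedly to $F_e$ as $\delta\to0$;
\item[(ii)] if all vertices belong to $U$, then $F_e^\delta$ has dimension at most $D(n,e)$, uniformly in $\delta$.
\end{itemize}

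Suppose that this holds for fewer than $n$ vertices. Away from the total diagonal, (i) and (ii) follow from causal factorization and Lemma \ref{lem:product}, as in the proof of Lemma \ref{lem:glue}. Where all points are interior, $F^\delta_e$ is the product of $F_e$ with one factor $\chi_\delta(x_j)$ for each vertex of $U$. The rescaled factors $\chi(\lambda y_j^{m-1}/\delta)$ are bounded in $C^\infty(\interior\bbH)$, uniformly in $\lambda$ and $\delta$. So (i) and (ii) hold on the complement of $\Delta_{\partial M}$. This settles the case where some vertex belongs to $f$.
\sk

Let all vertices belong to $U$. If $e\neq0$, we may assume $|e|\geq2$, and then
\begin{equation}
D(n,e)\leq(n-1)m<(n-1)m+1=q\quad.
\end{equation}
The distribution $F_e$ has dimension at most $D(n,e)$, while $F_e^\delta$ vanishes near $\Delta_{\partial M}$. By Proposition \ref{propo:extension}~(b), each of them is obtained by applying $E$ to its restriction to $M^n\setminus\Delta_{\partial M}$. So (i) and (ii) follow from Proposition \ref{propo:extension}~(a).
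\sk

If $e=0$, then near $\Delta_{\partial M}$ the distribution $F_0^\delta$ is a sum of tensor products of the $c_l^\delta$. For fixed $\delta$ it thus has dimension at most $nm$. It therefore differs by a counterterm from the symmetrization of $F_0+E(F_0^\delta-F_0)$, where $E$ is again applied to the restriction. We choose $c_n^\delta$ to cancel this counterterm. Then (i) and (ii) follow from Proposition \ref{propo:extension}~(a), and the claim is proven.
\sk

The prefactor drops out of $S_{\chi_\delta g}(f)=S^\delta(g,0)^{-1}\star S^\delta(g,f)$. So \eqref{eqn:limit} follows from (i) and the continuity of the product. Finally, $S_{\chi_\delta g}(f)$ involves the $t_k$ only on $(\interior M)^n$, where they are determined inductively by (T2) and the bulk prescription. Hence the elements $R_g\in\WWW(M)[[z]]$, and with them $\BBB$, do not depend on the extension.
\end{proof}

\begin{ex}
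Consider the massless $\phi^4$ theory on the Minkowski half space $\{\varrho\geq0\}\subseteq\bbR^4$, with $\omega$ given by the method of images. Up to a constant, the distribution $t_2$ for a single vertex equals $\mp(4\pi\varrho)^{-2}$ in the interior, where the upper sign is for Dirichlet and the lower sign for Neumann conditions. The first-order term of $S(z\chi_\delta gU)$ thus contains a multiple of
\begin{equation}
\int_M\chi_\delta\,g\,\varrho^{-2}\,\phi^2\quad.
\end{equation}
For Dirichlet configurations this converges as $\delta\to0$, and Theorem \ref{theo:Dirichlet} says that such convergence persists at all orders and for all boundaries. For Neumann configurations it diverges like $\delta^{-1}\int_{\partial M}g\,\phi^2$. So the boundary subtractions in Theorem \ref{theo:main} cannot be dispensed with in general.
\end{ex}

\end{document}
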